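\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\title[Approximation by roots of quadratic congruences]{Diophantine Approximation by Roots of Quadratic Congruences to Prime Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an irreducible quadratic polynomial with integer coefficients. Duke, Friedlander and Iwaniec, and T\'oth, proved that the fractions $\nu/p$ with $p$ prime and $f(\nu)\equiv 0\bmod p$ are equidistributed modulo one. This leaves open how well they approximate a typical real number. We settle that question by proving a Khintchine theorem: for non-increasing $\psi$, the inequality $\|x-\nu/p\|<\psi(p)$ has infinitely many solutions for almost all $x$ if and only if $\sum_p\psi(p)$ diverges. For $\psi(p)\ll 1/p$, we count the solutions with an error of essentially square-root size. The proof rests on an extension of the equidistribution theorem to short intervals. We show that the fractions with $X<p\le 2X$ have the expected density in almost all intervals of length $X^{-1/3+\varepsilon}$, and at least two thirds of it in almost all intervals of length $X^{-1/2+\varepsilon}$. Our tools are Hooley's parametrization of the roots by binary quadratic forms, a sieve decomposition into type I and type II sums, and a mean square estimate for Weyl sums which comes from a counting problem for integer matrices.
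\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{History}
Khintchine's theorem describes how well almost all real numbers can be approximated by rationals. Its analogue for prime denominators goes back to Duffin and Schaeffer \cite{DS}. In both results every numerator is allowed, and the proofs exploit the regular spacing of fractions with a given denominator. This structure disappears if each prime comes with only one or two permitted numerators. That problem was studied by Hauke and Kowalski \cite{HK}, who showed, among other things, that for randomly chosen numerators $a_p$ the inequality
\[
\Big|x-\frac{a_p}{p}\Big|\le \frac{c}{p}
\]
has infinitely many solutions for almost all $x\in[0,1]$.

A natural arithmetic choice of numerators is given by the roots $\nu$ of a congruence $f(\nu)\equiv 0\bmod m$, where $f$ is irreducible and not linear. When $m$ runs over all positive integers, the fractions $\nu/m$ are equidistributed modulo one. Hooley proved this first for quadratic $f$ \cite{Hoo1} and then in general \cite{Hoo2}, and he later considered the approximation of real numbers by these fractions \cite{Hoo3}. In the quadratic case, their fine structure is well understood. Fouvry and Iwaniec \cite{FI} observed that they are well spaced, and Marklof and Welsh \cite{MW} determined their local statistics.

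Much less is known for prime moduli. Equidistribution was established by Duke, Friedlander and Iwaniec \cite{DFI} for quadratic $f$ of negative discriminant, and by T\'oth \cite{Toth} for positive discriminant. Grimmelt and Merikoski \cite{GM} obtained a version which is uniform in the discriminant. These theorems concern fixed intervals. The sieve behind them discards products of two primes of nearly equal size, and such a loss cannot in general be afforded for sparse sequences (see \cite{FM}). Moreover, equidistribution does not imply any metric approximation theorem, since an equidistributed sequence may be tightly clustered. To our knowledge, it was not known for any $f$, not even for $T^2+1$, whether $\|x-\nu/p\|<1/p$ is soluble infinitely often for almost all $x$. In this article, we solve this problem for all irreducible quadratic polynomials and all monotonic approximation functions.

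\subsection{Notations}
\begin{itemize}
\item $f(T)=f_2T^2+f_1T+f_0\in\Z[T]$ is fixed, with $f_2>0$. Its discriminant $\Delta$ is not a square and may have either sign.
\item The letters $p$ and $\ell$ denote primes. We write $e(u)=e^{2\pi iu}$, and $\|u\|$ is the distance from $u$ to $\Z$.
\item A \emph{root} is a pair $(m,\nu)$ with $m\ge 1$, $\nu\in\Z/m\Z$ and $f(\nu)\equiv0\bmod m$. It is a \emph{prime root} if $m$ is prime. A sum $\sum_{\nu\,(m)}$ runs over the roots with modulus $m$.
\item We set $\rho_h(m)=\sum_{\nu\,(m)}e(h\nu/m)$ and $\rho=\rho_0$.
\item $X$ is a large real number, $L=\log X$ and $M=X^{1/\log L}$.
\item $U\lesssim V$ means that $U\ll M^CV$ for a constant $C$ depending at most on $f$. Thus $L\lesssim1$, and $\tau(n)\lesssim 1$ for $n\le X^{O(1)}$.
\item $|v|$ is the Euclidean norm of a vector, and $|\lambda|$ is the operator norm of a matrix.
\item $\varepsilon$ is small, positive and fixed. Implied constants may depend on $f$, $\varepsilon$ and $\psi$.
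\end{itemize}
We use the following standard facts freely. The function $\rho$ is multiplicative, $\rho(\ell^k)=1+(\frac{\Delta}{\ell})$ for $k\ge1$ and $\ell\nmid 2f_2\Delta$, and
\begin{equation}\label{rho}
\rho(m)\ll\tau(m),\qquad \sum_{m\le B}\rho(m)\ll B,\qquad \sum_{X<p\le 2X}\rho(p)=\frac XL+O\Big(\frac X{L^2}\Big).
\end{equation}

\subsection{Main results}
For $\psi:[2,\infty)\to[0,\infty)$, let $R_\psi(x,X)$ be the number of prime roots $(p,\nu)$ such that
\[
p\le X\qquad\text{and}\qquad \Big\|x-\frac\nu p\Big\|<\psi(p).
\]

\begin{Theorem}\label{khin}
Let $\psi$ be non-increasing. If $\sum_p\psi(p)=\infty$, then $R_\psi(x,X)\to\infty$ as $X\to\infty$ for almost all $x$. If the sum converges, then $R_\psi(x,X)$ is bounded for almost all $x$.
\end{Theorem}

\begin{Theorem}\label{count}
Let $\psi$ be non-increasing with $\psi(t)\ll1/t$ and $\sum_p\psi(p)=\infty$. Set $\Psi(X)=2\sum_{p\le X}\rho(p)\psi(p)$. Then for almost all $x$ we have, as $X\to\infty$,
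\[
R_\psi(x,X)=\Psi(X)+O_x\big(\Psi(X)^{1/2}(\log\Psi(X))^{3/2+\varepsilon}\big).
\]
\end{Theorem}

For $\psi(t)=c/t$ the main term is $2c\log\log X+O(1)$. We record two consequences. The first gives an explicit sequence of numerators for the problem of \cite{HK}, and the second is an analogue of Jarn\'{\i}k's theorem.

\begin{Corollary}\label{cor}
{\rm(i)} For $p\equiv1\bmod4$, let $a_p$ be the even integer in $(0,p)$ with $a_p^2\equiv-4\bmod p$. If $c>0$, then for almost all $x\in(0,1)$,
\[
\#\{p\le X:\ p\equiv1\bmod 4,\ |x-a_p/p|<c/p\}\sim c\log\log X.
\]
{\rm(ii)} If $\alpha\ge1$, the set of $x$ such that $\|x-\nu/p\|<p^{-\alpha}$ for infinitely many prime roots has Hausdorff dimension $1/\alpha$.
\end{Corollary}

The main work lies in controlling prime roots in short intervals. Let $\pi_f(X;x,\delta)$ be the number of prime roots with $X<p\le2X$ and $\nu/p\in[x,x+\delta)$ modulo one.

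\begin{Theorem}\label{short}
{\rm(i)} If $X^{-1/3+\varepsilon}\le\delta\le1$, then
\[
\int_0^1\Big|\pi_f(X;x,\delta)-\frac{\delta X}{\log X}\Big|^2dx\ll\frac1{\log\log X}\Big(\frac{\delta X}{\log X}\Big)^2.
\]
{\rm(ii)} If $X^{-1/2+\varepsilon}\le\delta\le1$, then
\[
\pi_f(X;x,\delta)\ge\frac23\cdot\frac{\delta X}{\log X}
\]
for all $x\in[0,1]$ outside a set of measure $O(1/\log\log X)$.
\end{Theorem}

We add some comments on the method and its limits. The sieve ranges, and the use of the Chinese remainder theorem in the type II sum, are those of \cite{DFI}. However, we do not estimate Weyl sums one at a time. We test the roots against an arbitrary bounded trigonometric polynomial of high degree and keep it intact through the Cauchy--Schwarz inequality, much as in K\'atai's criterion \cite{Kat}. The short variable can then be as small as a power of $\log X$, although the intervals are shorter than a power of $X$. In return, we need a bound for Weyl sums in mean square over the frequency. We obtain it by combining a matrix count with a spectral gap. This idea goes back to Sarnak and Xue \cite{SX}, and counts of the same kind were applied to quadratic congruences in \cite{GM}.

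The asymptotic formula in Theorem \ref{count} should remain valid for larger $\psi$, but we do not prove this. For $\psi(t)=(\log t)/t$, our approach would require Theorem \ref{short}(i) for intervals of length $X^{-1+\varepsilon}$. We also prove nothing for polynomials of higher degree. For these, see \cite{Lee} for recent progress on special composite moduli.

\section{Smoothed setup}
For a positive integer $H$, the Fej\'er kernel
\[
K_H(u)=\sum_{|h|<H}\Big(1-\frac{|h|}H\Big)e(hu)
\]
satisfies $0\le K_H(u)\ll H(1+H\|u\|)^{-2}$. For a finitely supported arithmetic function $w$, we define
\[
\cN_w(x)=\sum_mw(m)\sum_{\nu\,(m)}K_H\Big(x-\frac\nu m\Big),\qquad
\cM_w=\sum_mw(m)\rho(m),\qquad
\cE(w)=\int_0^1|\cN_w(x)-\cM_w|\,dx.
\]
Then $\cM_w$ is the mean of $\cN_w$, and $\cE$ is a seminorm with
\begin{equation}\label{trivial}
\cE(w)\le2\cM_{|w|}.
\end{equation}
Throughout, $X<X'\le2X$, and $\varpi$ is the indicator function of the primes in $(X,X']$. We shall prove the following.

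\begin{Theorem}\label{smooth}
{\rm(i)} If $H=\lceil2X^{1/3}\rceil$, then
\[
\int_0^1|\cN_\varpi(x)-\cM_\varpi|^2dx\ll\frac{X^2}{L^2\log L}.
\]
{\rm(ii)} There is an absolute constant $c_0>2/3$ with the following property. If $X'=2X$ and $X^{1/3}\le H\le X^{1/2-\varepsilon}$, then $\cN_\varpi(x)\ge c_0X/L-\mathcal{R}(x)$, where $\mathcal{R}\ge0$ has period $1$ and $\int_0^1\mathcal{R}\ll X/(L\log L)$.
\end{Theorem}

By Parseval's identity, part (i) gives
\begin{equation}\label{primeweyl}
\sum_{1\le|h|\le X^{1/3}}\Big|\sum_{X<p\le X'}\rho_h(p)\Big|^2\ll\frac{X^2}{L^2\log L}.
\end{equation}

All cancellation in our sums comes from the next estimate, which is proved in section \ref{meansquare}. For a smooth function $V$ supported in $[1/4,4]$, put
\[
W_q(h)=\sum_{m\equiv0\bmod q}V\Big(\frac mY\Big)\rho_h(m).
\]

\begin{Proposition}\label{key}
Let $q\in\mathbb N$ and $H\ge1$, and suppose that $f_2^2\,q(q+H)\le Y\le X^2$. Then
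\[
\Big(\sum_{1\le|h|\le H}|W_q(h)|^2\Big)^{1/2}\lesssim\|V\|_{C^3}\cdot\frac Yq\cdot\Big(\frac{q(q+H)}Y\Big)^{1/6}.
\]
\end{Proposition}

\section{Roots of quadratic congruences}

\subsection{Parametrization by quadratic forms}
We use the parametrization of Hooley \cite{Hoo1}. As in \cite{Toth}, a partition of unity takes care of the infinite groups of automorphs which occur if $\Delta>0$.

Let $G=\SL_2(\R)$. For $v=(v_1,v_2)$ write $v^\perp=(-v_2,v_1)$. The columns of any $g\in G$ have the form
\begin{equation}\label{coord}
v\qquad\text{and}\qquad tv+v^\perp/|v|^2
\end{equation}
with unique $v=v(g)\in\R^2\setminus\{0\}$ and $t=t(g)\in\R$. We use the Haar measure $dg=dv\,dt$. Put
\[
n(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y^{-1/2}&0\\0&y^{1/2}\end{pmatrix},\qquad\Gamma_\infty=n(\Z).
\]
Right multiplication by $n(s)$ takes $(v,t)$ to $(v,t+s)$, and right multiplication by $a(y)$ takes it to $(v/\sqrt y,yt)$. The cosets in $\SL_2(\Z)/\Gamma_\infty$ correspond to the primitive vectors $v\in\Z^2$.

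Write $[a,b,c]$ for the form $av_1^2+bv_1v_2+cv_2^2$. We call an integral form of discriminant $\Delta$ \emph{admissible} if $a>0$, $f_2\mid a$ and $b\equiv f_1\bmod 2f_2$. The assignment
\[
(m,\nu)\longmapsto[f_2m,\ 2f_2\nu+f_1,\ f(\nu)/m]
\]
is a bijection between roots and $\Gamma_\infty$-orbits of admissible forms.

Fix a finite set $\mathcal Q$ of representatives for the $\SL_2(\Z)$-classes of forms of discriminant $\Delta$ which take positive values. For $Q\in\mathcal Q$, the group $\mathrm{Aut}(Q)\subseteq\SL_2(\Z)$ of automorphs acts freely, properly and cocompactly on the conic $Q(v)=1$. Hence there is a smooth function $\chi_Q\ge0$ on $\R^2\setminus\{0\}$, homogeneous of degree $0$, such that $Q(v)\asymp|v|^2$ on its support and
\[
\sum_{\lambda\in\mathrm{Aut}(Q)}\chi_Q(\lambda v)=1\qquad\text{whenever }Q(v)>0.
\]

\begin{Lemma}\label{param}
For every finitely supported function $\Theta$ on the set of roots,
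\[
\sum_{(m,\nu)}\Theta(m,\nu)=\sum_{Q\in\mathcal Q}\ \sum_{\substack{g\in\SL_2(\Z)/\Gamma_\infty\\ Q\circ g\ \mathrm{admissible}}}\chi_Q(v(g))\,\Theta(m,\nu),
\]
where $(m,\nu)$ on the right is the root belonging to $Q\circ g$. This root satisfies
\begin{equation}\label{hooley}
m=\frac{Q(v(g))}{f_2},\qquad\frac\nu m\equiv t(g)+\varphi_Q(v(g))\pmod1,
\end{equation}
where $\varphi_Q$ is smooth on $\{Q>0\}$ and homogeneous of degree $-2$.
\end{Lemma}

\begin{proof}
The $\Gamma_\infty$-orbits of forms in the class of $Q$ correspond to the double cosets $\mathrm{Aut}(Q)g\Gamma_\infty$. This gives the first assertion. If $Q\circ g=[a,b,c]$ and $Q(\cdot,\cdot)$ is the symmetric bilinear form with $Q(v,v)=Q(v)$, then \eqref{coord} shows that $a=Q(v)$ and
\[
\frac\nu m+\frac{f_1}{2a}=\frac b{2a}=t+\frac{Q(v,v^\perp)}{|v|^2Q(v)}.
\]
This proves \eqref{hooley}.
\end{proof}

In particular, every root belongs to some $Q\circ g$ with
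\begin{equation}\label{rep}
Q\in\mathcal Q,\qquad|v(g)|\asymp\sqrt m,\qquad\frac\nu m\equiv t(g)+O\Big(\frac1m\Big)\pmod 1,
\end{equation}
and we are free to shift $t(g)$ by an integer.

\subsection{Spacing of the roots}
Let $g,g'\in G$ have coordinates $(v,t)$ and $(v',t')$, and put $\lambda=g'g^{-1}$. By \eqref{coord}, we have $\lambda v=v'$ and $\lambda v^\perp/|v|^2=(t'-t)v'+v'^\perp/|v'|^2$. Therefore
\begin{equation}\label{geom}
\frac{|v'|}{|v|}\le|\lambda|\le\frac{|v'|}{|v|}+\frac{|v|}{|v'|}+|v||v'||t-t'|.
\end{equation}
The singular value decomposition of $\lambda$ also shows that
\begin{equation}\label{rect}
\{v:\ |v|\le r,\ |\lambda v|\le r'\}\ \text{ lies in a rectangle with sides }2r\text{ and }2r'/|\lambda|.
\end{equation}
The following spacing property is essentially that of \cite{FI}.

\begin{Lemma}\label{spacing}
An arc of length $1/X$ contains $\nu/m$ for only $O(1)$ roots with $X<m\le2X$. Consequently, $\cN_w(x)\ll X$ if $H\le X$ and $w$ is bounded and supported in $(X,2X]$.
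\end{Lemma}

\begin{proof}
Represent these roots as in \eqref{rep}, with all values of $t$ within $O(1/X)$ of each other. By \eqref{geom}, any two of the matrices differ by a bounded element of $\SL_2(\Z)$. This proves the first claim. The second follows from the decay of $K_H$.
\end{proof}

\section{The sieve decomposition}\label{sieve}

\subsection{Type I and type II information}
In sections \ref{sieve}--\ref{sectI} and \ref{conclusion}, we assume that $X^{1/3}\le H\le X^{1/2-\varepsilon}$ and set
\begin{equation}\label{parameters}
Z=M^{C_0},\qquad y=L^{20},\qquad z=\frac{(X/H)^{1/2}}Z,\qquad D=\frac{X^{1/2}}{Z^2}.
\end{equation}
The exponents of $M$ hidden in the symbol $\lesssim$ will not depend on $C_0$. We may therefore choose the constant $C_0$ so large that each bound $\lesssim Z^{-1/40}$ below implies the bound $\ll L^{-20}$. Note that
\[
(2X)^{1/4}<z\le X^{1/3}/Z,\qquad D>(2X)^{1/3},\qquad\log Z\ll L/\log L.
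\]
The next two lemmas are proved in sections \ref{sectI} and \ref{sectII}, respectively.

\begin{Lemma}\label{typeI}
Let $c_d\lesssim1$. Let $w(m)=\sum_{d\mid m,\ d\le X^{1/2}/Z}c_d$ for $X<m\le X'$, and $w(m)=0$ otherwise. Then $\cE(w)\ll XL^{-6}$.
\end{Lemma}

\begin{Lemma}\label{typeII}
Let $y\le A\le z$ and $B=X/A$. Let $w(m)=\sum_{\ell b=m}\alpha_\ell\beta_b$, where $\alpha_\ell$ and $\beta_b$ are bounded and supported on $A\le\ell<2A$ and $B/2<b\le2B$. Then $\cE(w)\ll XL^{-9}$.
\end{Lemma}

\subsection{The sieve result}
Let $\vartheta(n,u)$ be $1$ if $n$ has no prime factor below $u$, and $0$ otherwise. Define $w_0$ and $w_1$ to be zero outside $(X,X']$, and on this interval put
\[
w_0(m)=\vartheta(m,z),\qquad w_1(m)=\sum_{p\mid m,\ z\le p\le D}\vartheta(m/p,z).
\]
The following argument is a variant of those in \cite{DFI} and \cite{HarP}.

\begin{Proposition}\label{fund}
We have $\cE(w_0)+\cE(w_1)\ll XL^{-6}$.
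\end{Proposition}

\begin{proof}
On $(X,X']$, both functions have the shape $\sum_{rn=m,\ r\in\mathcal D}\vartheta(n,z)$, where $\mathcal D$ is either $\{1\}$ or the set of primes in $[z,D]$. An integer up to $2X$ has at most three divisors in $\mathcal D$. We insert Buchstab's identity
\begin{equation}\label{buchstab}
\vartheta(n,z)=\vartheta(n,y)-\sum_{\substack{\ell k=n\\ y\le\ell<z}}\vartheta(k,\ell).
\end{equation}

Let $\Pi$ be the product of the primes below $y$, so that $\vartheta(n,y)=\sum_{d\mid(n,\Pi)}\mu(d)$. The terms with $d\le Z$ are covered by Lemma \ref{typeI}, since then $rd\le X^{1/2}/Z$. By \eqref{trivial} and Rankin's trick, the terms with $d>Z$ contribute
\[
\lesssim X\sum_{d\mid\Pi,\ d>Z}\frac1d\le XZ^{-1/40}\prod_{\ell<y}(1+\ell^{-39/40})\le XZ^{-1/40}e^{O(\sqrt L)}\lesssim XZ^{-1/40}.
\]

In the second term of \eqref{buchstab}, we split the range of $\ell$ into $O(L)$ dyadic intervals $[A,2A)$ and put $b=rk$. Then $B/2<b\le2B$. Two conditions link $\ell$ and $b$.

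The first is $\ell\le P^-(k)$, where $P^-(k)$ is the least prime factor of $k$ and $P^-(1)=\lfloor2X\rfloor$. Its indicator function equals
\[
\int_0^1e(\theta P^-(k))\,e(-\theta\ell)\sum_{0\le j\le2X}e(-\theta j)\,d\theta,
\]
and the sum over $j$ has $L^1$-norm $O(L)$.

The second is $X<\ell b\le X'$. On the integers $m$, the indicator function of $(X,X']$ agrees with a trapezoidal function of $\log m$ which has slopes $O(X)$. The Fourier transform of this trapezoid is $\ll\min\{1,|\xi|^{-1},X\xi^{-2}\}$. So the indicator function can be written as $\int(\ell b)^{i\xi}\omega(\xi)\,d\xi$ with $\int|\omega|\ll L$.

For fixed $\theta$ and $\xi$ we have a function as in Lemma \ref{typeII}. The total contribution is $\ll L^3\cdot XL^{-9}$.
\end{proof}

\section{Treatment of the type II sum}\label{sectII}

\subsection{Dualizing}
We now prove Lemma \ref{typeII}. The number $\cE(w)$ is the supremum of $|\int_0^1(\cN_w-\cM_w)\phi|$ over measurable $\phi$ on $\R/\Z$ with $|\phi|\le1$. Putting $F=K_H*\phi-\int_0^1\phi$, we have to bound
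\[
T_{II}=\sum_b\beta_b\sum_\ell\alpha_\ell\sum_{\nu\,(\ell b)}F\Big(\frac\nu{\ell b}\Big).
\]
Here $F$ is a trigonometric polynomial of degree less than $H$, with $|F|\le2$ and $\hat F(0)=0$.

\subsection{Applying Cauchy--Schwarz}
Each root modulo $\ell b$ reduces to a root $\nu_0$ modulo $b$. Fix a smooth $V\ge0$, supported in $[1/4,4]$, with $V\ge1$ on $[1/2,2]$. Applying Cauchy--Schwarz to the sum over $(b,\nu_0)$ and using \eqref{rho}, we get
\[
|T_{II}|^2\ll B\sum_{A\le\ell,\ell'<2A}|\Sigma(\ell,\ell')|,
\]
where
\[
\Sigma(\ell,\ell')=\sum_bV\Big(\frac bB\Big)\sum_{\substack{\nu\,(\ell b),\ \nu'\,(\ell'b)\\ \nu\equiv\nu'\bmod b}}F\Big(\frac\nu{\ell b}\Big)\overline{F\Big(\frac{\nu'}{\ell'b}\Big)}.
\]
Since $\ell\nmid2f_2\Delta$, a root modulo $b$ has at most two lifts modulo $\ell b$. Hence $\Sigma(\ell,\ell)\ll B$.

Suppose that $\ell\ne\ell'$, and put $q=\ell\ell'$ and $Y=qB$. The moduli $\ell b$ and $\ell'b$ have greatest common divisor $b$ and least common multiple $qb$. So the pairs $(\nu,\nu')$ correspond bijectively to the roots modulo $qb$. With $J(u)=J_{\ell,\ell'}(u)=F(\ell'u)\overline{F(\ell u)}$, it follows that
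\begin{equation}\label{Sigma}
\Sigma(\ell,\ell')=\sum_{m\equiv0\bmod q}V\Big(\frac mY\Big)\sum_{\nu\,(m)}J\Big(\frac\nu m\Big)=\sum_{|h|\le4AH}\hat J(h)W_q(h).
\end{equation}

\subsection{Estimating the type II sum}
We have $W_q(0)\ll B$ and $\hat J(0)=\sum_{j\ne0}\hat F(j\ell)\overline{\hat F(j\ell')}$. An integer $h$ with $0<|h|<H$ has $O(L)$ prime factors, and so
\[
\sum_{\ell\ne\ell'}|\hat J_{\ell,\ell'}(0)|\le\sum_{j\ne0}\Big(\sum_{A\le \ell<2A}|\hat F(j\ell)|\Big)^2\ll AL\sum_h|\hat F(h)|^2\ll AL.
\]
For the remaining frequencies, \eqref{parameters} gives
\[
\frac{q(q+4AH)}Y\ll\frac{A^3+A^2H}X\ll Z^{-2}.
\]
Since $|J|\le4$, Cauchy--Schwarz and Proposition \ref{key} show that the terms $h\ne0$ in \eqref{Sigma} contribute $\lesssim BZ^{-1/3}$. By the choice of $C_0$ and $A\ge L^{20}$, we obtain
\[
|T_{II}|^2\ll B\big(AB+ABL+A^2BL^{-20}\big)\ll X^2L^{-19}.
\]
This proves Lemma \ref{typeII}.

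\section{Bounding the type I sum}\label{sectI}
To prove Lemma \ref{typeI}, let $V$ be the convolution of the indicator function of $(1,X'/X]$ with a smooth probability density of width $Z^{-1/30}$. Then $\|V\|_{C^3}\ll Z^{1/10}$. By \eqref{trivial}, replacing the condition $X<m\le X'$ with the weight $V(m/X)$ changes $\cE(w)$ by $\lesssim XZ^{-1/30}$.

For $d\le X^{1/2}/Z$ we have $d(d+H)/X\le2/Z$. We bound the $L^1$-norm by the $L^2$-norm and apply Parseval's identity and Proposition \ref{key} with $Y=X$. This gives
\[
\cE\big(1_{d\mid m}V(m/X)\big)\lesssim Z^{1/10}\cdot\frac Xd\cdot Z^{-1/6}=\frac Xd\,Z^{-1/15}.
\]
Summing over $d$, we find that $\cE(w)\lesssim XZ^{-1/30}$, as required.

\section{Weyl sums in mean square}\label{meansquare}
In this section we prove Proposition \ref{key}.

\subsection{Decay of matrix coefficients}
Let $\Gamma=\Gamma_0(N)$. The standard basis of $\mathfrak{sl}_2(\R)$ consists of the upper triangular, diagonal and lower triangular matrices $E_+$, $E_0$ and $E_-$. They act by differentiation from the right, and in our coordinates
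\begin{equation}\label{lie}
E_+=\partial_t,\qquad E_0=v\cdot\nabla_v-2t\partial_t,\qquad E_-=\Big(tv+\frac{v^\perp}{|v|^2}\Big)\cdot\nabla_v+(|v|^{-4}-t^2)\partial_t.
\end{equation}
For smooth $F$ on $\Gamma\backslash G$, let $\cS_j(F)$ be the sum of the $L^2$-norms of all derivatives of $F$ of order at most $j$. Norms and inner products are taken with respect to $dg$, so that $\mathrm{vol}(\Gamma\backslash G)\gg N$.

\begin{Lemma}\label{mixing}
If $F_1,F_2$ are smooth with $\cS_1(F_1),\cS_1(F_2)<\infty$, then for $u\in G$,
\[
\int_{\Gamma\backslash G}F_1(gu)\overline{F_2(g)}\,dg=\frac{\int F_1\int\overline{F_2}}{\mathrm{vol}(\Gamma\backslash G)}+O\big(|u|^{-1/3}\cS_1(F_1)\cS_1(F_2)\big),
\]
with an absolute implied constant.
\end{Lemma}

\begin{proof}
This is the standard consequence of Selberg's eigenvalue bound $\lambda_1\ge3/16$ \cite{Sel} and the bounds for matrix coefficients in \cite{CHH}; see \cite[section 9]{Ven}. Any exponent below $1/2$ could replace $1/3$.
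\end{proof}

\subsection{Initial transformations}
Put $N=f_2q$. After replacing $H$ with $H+N$, we may assume that $H\ge N$ and
\[
U:=\frac Y{NH}\ge1.
\]
We have to prove the bound $\lesssim\|V\|_{C^3}(Y/N)U^{-1/6}$.

We apply Lemma \ref{param} to $W_q(h)$. The congruence conditions on $Q\circ g=[a,b,c]$ are $N\mid a$ and $b\equiv f_1\bmod2f_2$. A direct computation shows that if $N\mid a$ and $\gamma\in\Gamma$, then $[a,b,c]\circ\gamma=[a',b',c']$ satisfies
\begin{equation}\label{inv}
N\mid a'\qquad\text{and}\qquad b'\equiv b\bmod2N.
\end{equation}
So the conditions define a union of cosets $\sigma\Gamma$ with $\sigma\in\SL_2(\Z)$. Each coset corresponds to a zero of $Q$ in $\mathbb P^1(\Z/N\Z)$, and there are $O(\tau(N))$ such zeros.

For $|h|\le H\le Y$, we expand
\[
e(h\varphi_Q(v))=\sum_{j\ge0}\frac{(2\pi ih/Y)^j}{j!}\,\varphi_Q(v/\sqrt Y)^j.
\]
The functions $\Phi(v)=\chi_Q(v)V(Q(v)/f_2)\varphi_Q(v)^j$ are supported in a fixed compact subset of $\R^2\setminus\{0\}$, and their $C^3$-norms are $\ll e^{O(j)}\|V\|_{C^3}$. By Minkowski's inequality, it suffices to fix $Q$, $\sigma$ and a smooth $\Phi$ supported in this set with $\|\Phi\|_{C^3}\le1$, and to show that
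\begin{equation}\label{goal}
\sum_{1\le|h|\le H}|S(h)|^2\lesssim\Big(\frac YN\Big)^2U^{-1/3},\qquad\text{where }\ S(h)=\sum_{g\in\sigma\Gamma/\Gamma_\infty}\Phi\Big(\frac{v(g)}{\sqrt Y}\Big)e(ht(g)).
\end{equation}

\subsection{A counting problem}
Let $\Lambda=\sigma\Gamma\sigma^{-1}$, and recall that $N$ divides the first coefficient of $Q\circ\sigma$.

\begin{Lemma}\label{matrices}
For $1\le R\ll N$, we have $\#\{\lambda\in\Lambda:|\lambda|\le R\}\lesssim1+R^2/N$.
\end{Lemma}

\begin{proof}
On binary quadratic forms, consider the $G$-invariant pairing
\[
\langle[a,b,c],[a',b',c']\rangle=bb'-2ac'-2a'c.
\]
Let $Q'=Q\circ\lambda$ and $k=\langle Q,Q'\rangle$. We compute $k$ from the forms $Q\circ\sigma$ and $Q'\circ\sigma$. By \eqref{inv}, this gives $k\equiv b^2\equiv\Delta\bmod N$. Since $k\ll R^2$, there are $O(1+R^2/N)$ possible values of $k$.

Fix $k$. The form $P=\Delta Q'-kQ$ lies in the rank two lattice of integral forms orthogonal to $Q$. Its coefficients are $O(R^2)$, and $\langle P,P\rangle=\Delta(\Delta^2-k^2)$. The pairing is anisotropic on this lattice. Indeed, an isotropic form is a multiple of some $(\alpha v_1+\beta v_2)^2$ with integers $\alpha,\beta$ not both zero, and
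\[
\langle Q,(\alpha v_1+\beta v_2)^2\rangle=-2Q(\beta,-\alpha)\ne0.
\]
So we are counting representations of a given integer by a fixed anisotropic binary form, in variables of size $X^{O(1)}$. Their number is bounded by a divisor function times $O(L)$, the last factor accounting for units. Thus there are $\lesssim1$ possibilities for $Q'$. Finally, $Q$ has $O(L)$ automorphs of norm at most $R^2$, so each $Q'$ arises from $O(L)$ matrices $\lambda$.
\end{proof}

Fix an even smooth function $\kappa\ge0$, supported in $[-1/10,1/10]$, with $\int\kappa=1$. Its Fourier transform satisfies $\hat\kappa\ge1/2$ on $[-1,1]$. Define
\[
k(g)=\Phi\Big(\frac{v(g)}{\sqrt N}\Big)\kappa(t(g)),\qquad P_k(g)=\sum_{\gamma\in\Gamma}k(\sigma\gamma g),
\]
and let $F_0$ be $P_k$ minus its mean on $\Gamma\backslash G$. We claim that
\begin{equation}\label{F0}
\cS_3(F_0)^2\lesssim N.
\end{equation}
By \eqref{lie}, the derivatives of $k$ of order at most three are bounded and supported in a set $\Omega=\{|v|\asymp\sqrt N,\ |t|\le1\}$. Unfolding gives
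\[
\cS_3(F_0)^2\le\cS_3(P_k)^2\ll\sum_{\lambda\in\Lambda}\mathrm{meas}\{g\in\Omega:\lambda g\in\Omega\}.
\]
By \eqref{geom}, only $|\lambda|\ll N$ contributes. By \eqref{rect}, each term is $\ll N/|\lambda|$. Now \eqref{F0} follows from Lemma \ref{matrices} by dyadic summation.

\subsection{Averaging along horocycles}
We gain a power of $U$ by averaging over pieces of horocycles, a device used in \cite{Ven}. For $\kappa_1\in C_c^\infty(\R)$ put
\[
\mathcal A_{\kappa_1}F(g)=\int_\R\kappa_1(s)F(gn(s)a(U))\,ds,
\]
and let $F_1=\mathcal A_\kappa F_0$. If $F$ has mean zero, then $a(U)^{-1}n(s)a(U)=n(Us)$ and Lemma \ref{mixing} give
\begin{equation}\label{average}
\|\mathcal A_{\kappa_1}F\|_2^2\ll\cS_1(F)^2\iint\frac{|\kappa_1(s)\kappa_1(s')|}{(1+U|s-s'|)^{1/3}}\,ds\,ds'\ll_{\kappa_1}U^{-1/3}\cS_1(F)^2.
\end{equation}

Next we differentiate $\mathcal A_{\kappa_1}F$ along one of the three basis vectors. Conjugating this vector past $n(s)a(U)$ turns it into
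\[
\pi_+(s)\,UE_++\pi_0(s)E_0+\pi_-(s)\,U^{-1}E_-
\]
with fixed polynomials $\pi_+,\pi_0,\pi_-$. We have $U(E_+F)(gn(s)a(U))=\frac d{ds}F(gn(s)a(U))$, so the factor $U$ disappears after integration by parts. Hence every derivative of $F_1$ of order at most two is a linear combination, with bounded coefficients, of $O(1)$ functions $\mathcal A_{\kappa_1}F$. Here $\kappa_1$ comes from a fixed finite set, and $F$ is $F_0$ or one of its derivatives of order at most two. All these $F$ have mean zero. From \eqref{F0} and \eqref{average} we obtain
\begin{equation}\label{F1}
\cS_2(F_1)^2\lesssim NU^{-1/3}.
\end{equation}

\subsection{Recovering the Weyl sums}
Put $Y_1=Y/N=HU$. We have
\[
P_k(n(-x)a(Y_1))=\sum_{g\in\sigma\Gamma/\Gamma_\infty}\Phi\Big(\frac{v(g)}{\sqrt Y}\Big)\sum_{j\in\Z}\kappa\big(Y_1(t(g)+j-x)\big)
\]
and $n(-x)a(H)n(s)a(U)=n(-x+s/H)a(Y_1)$. It follows that for $h\ne0$,
\[
\int_0^1F_1(n(-x)a(H))\,e(hx)\,dx=\frac1{Y_1}\,\hat\kappa\Big(\frac hH\Big)\hat\kappa\Big(\frac h{Y_1}\Big)S(h).
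\]
By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_{1\le|h|\le H}|S(h)|^2\ll Y_1^2\int_0^1|F_1(n(-x)a(H))|^2dx.
\end{equation}

Let $\mathcal U$ be a fixed compact neighbourhood of the identity in $G$. Since $\dim G=3$, Sobolev's inequality bounds $|F_1(g)|^2$ by a constant times the sum of $\int_{\mathcal U}|F(gu)|^2du$ over the derivatives $F$ of $F_1$ of order at most two.

If $g\in n(-x)a(H)\mathcal U$, then the point $g\cdot i$ of the upper half-plane has imaginary part $\asymp1/H$ and real part $-x+O(1/H)$. So a given $g$ arises only from a set of $x$ of measure $O(1/H)$. Moreover, for any point $\zeta$ of the upper half-plane, there are $O(1+H/N)$ cosets $\gamma\in\Gamma_\infty\backslash\Gamma$ with $\mathrm{Im}\,\gamma\zeta\gg1/H$; see \cite[Lemma 2.10]{Iw}. Using $H\ge N$ and \eqref{F1}, we conclude that
\[
\int_0^1|F_1(n(-x)a(H))|^2dx\ll\frac1H\Big(1+\frac HN\Big)\cS_2(F_1)^2\lesssim U^{-1/3}.
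\]
Together with \eqref{bessel}, this proves \eqref{goal} and hence Proposition \ref{key}.

\section{Conclusion of the sieve argument}\label{conclusion}
We now prove Theorem \ref{smooth}, with the parameters \eqref{parameters}. Put $w=w_0-w_1$. For $X<m\le X'$,
\[
w(m)=\vartheta(m,z)\big(1-\#\{p\mid m:\ p\le D\}\big).
\]
If $\vartheta(m,z)=1$, then $m$ has at most three prime factors, counted with multiplicity. If it has one, then $w(m)=1$. If it has two, then $w(m)=0$ unless both exceed $D$, in which case $w(m)=1$. If it has three, then $-2\le w(m)\le0$. Therefore
\begin{equation}\label{decomp}
\varpi=w-e_2+e_3,
\end{equation}
where $e_2$ is the indicator function of the products of two primes above $D$ in $(X,X']$, and $e_3$ is supported on products of three primes which are at least $z$. We have $0\le e_2,e_3\le2w_0$. The estimates of Chebyshev and Mertens give
\begin{equation}\label{means}
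\cM_{w_0}\ll\frac XL,\qquad\cM_{e_2}\ll\sum_{D<p\le\sqrt{2X}}\frac X{pL}\ll\frac X{L\log L}.
\end{equation}

For part (i), we have $z\gg X^{1/3}/Z$. In the support of $e_3$, the least prime factor lies in $[z,(2X)^{1/3}]$. So $\cM_{e_3}\ll X/(L\log L)$ as well. By Lemma \ref{spacing} and Proposition \ref{fund},
\[
\int_0^1|\cN_w-\cM_w|^2\ll X\cE(w)\ll X^2L^{-6}.
\]
For $j=2,3$, the same results and the positivity of $K_H$ give
\[
\int_0^1|\cN_{e_j}-\cM_{e_j}|^2\le2\int_0^1\cN_{e_j}\cN_{w_0}\ll\cM_{e_j}\cM_{w_0}+X\cE(w_0)\ll\frac{X^2}{L^2\log L}.
\]
Part (i) now follows from \eqref{decomp}.

For part (ii), we drop $e_3$ from \eqref{decomp} and obtain
\[
\cN_\varpi\ge\cM_w-\mathcal R,\qquad\mathcal R=|\cN_w-\cM_w|+\cN_{e_2}.
\]
The bound for $\int\mathcal R$ follows from Proposition \ref{fund} and \eqref{means}. Further, $\cM_w\ge\cM_\varpi-\cM_{e_3}$. Since $z>X^{1/4}$, partial summation and \eqref{rho} yield
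\[
\cM_{e_3}\le(2c_1+o(1))\frac XL,\qquad c_1=\iint\limits_{1/4<\alpha<\beta<1-\alpha-\beta}\frac{d\alpha\,d\beta}{\alpha\beta(1-\alpha-\beta)}.
\]
The domain of integration has area $1/192$, and the integrand is less than $32$ on it. Hence $c_1<1/6$, and any $c_0\in(2/3,1-2c_1)$ is admissible. This completes the proof of Theorem \ref{smooth}.

\section{Unsmoothing}
We deduce Theorem \ref{short}. By the decay of $K_H$, the indicator function of the arc $[x,x+\delta)$ at a point $\xi$ differs from $\int_x^{x+\delta}K_H(u-\xi)\,du$ by
\[
\ll(1+H\|\xi-x\|)^{-1}+(1+H\|\xi-x-\delta\|)^{-1}.
\]
We take $X'=2X$ and sum over the prime roots using Lemma \ref{spacing}. This gives
\[
\pi_f(X;x,\delta)=\int_x^{x+\delta}\cN_\varpi(u)\,du+O\Big(\frac{XL}H\Big).
\]
Choose $H=\lceil2X^{1/3}\rceil$ for part (i) and $H=\lfloor X^{1/2-\varepsilon/2}\rfloor$ for part (ii). In both cases the error term is $O(\delta X/L^2)$.

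Part (i) now follows from Theorem \ref{smooth}(i), Cauchy--Schwarz and \eqref{rho}. For part (ii), the function $\delta^{-1}\int_x^{x+\delta}\mathcal R$ has mean $O(X/(L\log L))$. It therefore exceeds $(c_0-2/3)X/L$ only on a set of measure $O(1/\log L)$.

\section{Counting close pairs of prime roots}
Estimate \eqref{primeweyl} will show that primes of very different sizes behave independently. For the other pairs of primes, we need an upper bound of the expected order.

\begin{Proposition}\label{pairs}
Let $P$ be large, $P\le P'\le P^2$ and $1\le T\le(\log P)^2$. The number of pairs of distinct prime roots $(p,\nu)$, $(p',\nu')$ with
\[
P<p\le2P,\qquad P'<p'\le2P',\qquad\Big\|\frac\nu p-\frac{\nu'}{p'}\Big\|\le\frac TP
\]
is $O\big(TP'/(\log P)^2\big)$.
\end{Proposition}

\subsection{The singular series on average}
Call a prime $\ell>5$ \emph{split} if $\ell\nmid f_2$ and $(\frac\Delta\ell)=1$. Fix $Q,Q'\in\mathcal Q$. For $\lambda\in\SL_2(\Z)$, let $r(\lambda)$ be the resultant of $Q$ and $Q'\circ\lambda$. If $r(\lambda)\ne0$, put
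\[
\mathfrak S(\lambda)=\prod_{\ell\mid r(\lambda),\ \ell\text{ split}}\Big(1+\frac2\ell\Big).
\]

\begin{Lemma}\label{singular}
For $R\ge1$, we have $\sum_{|\lambda|\le R,\ r(\lambda)\ne0}\mathfrak S(\lambda)\ll R^2$.
\end{Lemma}

\begin{proof}
We first show that, for $\sigma,\sigma'\in\SL_2(\Z)$ and $\mathcal C=\sigma'\Gamma_0(N)\sigma^{-1}$,
\begin{equation}\label{coset}
\#\{\lambda\in\mathcal C:|\lambda|\le R\}\ll R^2/N+R^{5/3}.
\end{equation}
Fix $k\in C_c^\infty(G)$ with $k\ge0$ and $\int k=1$. The functions $\sum_\gamma k(\sigma'\gamma g)$ and $\sum_\gamma k(\sigma\gamma g)$ on $\Gamma_0(N)\backslash G$ have bounded Sobolev norms, because $\SL_2(\Z)$ is discrete. Unfolding and Lemma \ref{mixing} give
\[
\sum_{\lambda\in\mathcal C}\int_Gk(g)k(\lambda gu)\,dg\ll N^{-1}+|u|^{-1/3}.
\]
We integrate this over $|u|\le CR$, where $C$ is a large constant. Each $\lambda$ with $|\lambda|\le R$ contributes $1$ to the left-hand side. Since the set $|u|\le R$ has measure $O(R^2)$, we obtain \eqref{coset}.

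If $\ell$ is split, then $Q$ and $Q'$ each have two zeros in $\mathbb P^1(\mathbb F_\ell)$. We have $\ell\mid r(\lambda)$ exactly when $\lambda$ maps a zero of $Q$ to a zero of $Q'$. This confines $\lambda$ to four sets $\mathcal C$ with $N=\ell$.

We may assume that $R$ is large. Since $0<|r(\lambda)|\ll R^4$, the primes above $\log R$ contribute a bounded factor to $\mathfrak S(\lambda)$. Expanding the rest of the product according to the largest prime used, we get
\[
\mathfrak S(\lambda)\ll1+\sum_{\substack{\ell\le\log R,\ \ell\text{ split}\\ \ell\mid r(\lambda)}}\frac{(\log\ell)^2}\ell.
\]
The lemma follows on summing over $\lambda$ and applying \eqref{coset} with $N=1$ and $N=\ell$.
\end{proof}

\subsection{Applying an upper bound sieve}
We now prove Proposition \ref{pairs}. Represent the two roots by $Q\circ g$ and $Q'\circ g'$ as in \eqref{rep}, with $t(g)-t(g')\ll T/P$. We may fix $Q$ and $Q'$. The pair of roots is then determined by $\lambda=g'g^{-1}$ and $v=v(g)$. By \eqref{geom},
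\[
\sqrt{P'/P}\ll|\lambda|\ll T\sqrt{P'/P}.
\]

Suppose that $r(\lambda)=0$. As $Q$ is irreducible, the forms $Q$ and $Q'\circ\lambda$ are then proportional. They have the same discriminant and are both positive at $v$, so they are equal. This gives $Q\circ g=Q'\circ g'$, and the two roots coincide. Hence $r(\lambda)\ne0$.

Fix $\lambda$. By \eqref{rect}, the vector $v$ lies in a rectangle of area $\mathfrak A\asymp\sqrt{PP'}/|\lambda|\gg P/T$ and perimeter $O(\sqrt P)$. Moreover, $Q(v)Q'(\lambda v)=f_2^2pp'$ has no split prime factor up to $P^{1/20}$.

Let $\omega(d)$ be the number of zeros of $Q(v)Q'(\lambda v)$ in $(\Z/d\Z)^2$. The rectangle contains $\omega(d)\big(\mathfrak A/d^2+O(\sqrt P)\big)$ integer points at which this product is divisible by $d$. For split $\ell$, we have $\omega(\ell)=4\ell-3$ if $\ell\nmid r(\lambda)$, and $2\ell-1\le\omega(\ell)\le4\ell-3$ in any case. Selberg's upper bound sieve \cite{HR}, with level $P^{1/10}$, therefore bounds the number of possible $v$ by
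\[
\ll\mathfrak A\prod_{\substack{\ell\le P^{1/20}\\ \ell\text{ split}}}\Big(1-\frac{\omega(\ell)}{\ell^2}\Big)+P^{9/10}\ll\frac{\sqrt{PP'}}{(\log P)^2}\cdot\frac{\mathfrak S(\lambda)}{|\lambda|}.
\]
Here we used that the sum of $1/\ell$ over split $\ell\le u$ is $\frac12\log\log u+O(1)$. By Lemma \ref{singular} and dyadic summation, the sum of $\mathfrak S(\lambda)/|\lambda|$ over our range is $\ll T\sqrt{P'/P}$. This proves Proposition \ref{pairs}.

\section{Proofs of the metric results}

\subsection{Bounding the variance}
In this subsection we assume only that, for each $j\ge1$, the function $\psi$ is non-increasing on $(2^j,2^{j+1}]$ and at most $\psi_j$ there. Put
\[
\eta_j=\frac{2^j\psi_j}j,\qquad I_k=\{j:\ 2^k\le j<2^{k+1}\},\qquad\theta_k=\sum_{j\in I_k}\eta_j,
\]
and suppose that $\theta_k\ll1$. In particular, $\psi_j\ll j2^{-j}$. Define
\[
r_j(x)=\sum_{2^j<p\le2^{j+1}}\ \sum_{\nu\,(p)}1_{\|x-\nu/p\|<\psi(p)},\qquad B_k(x)=\sum_{j\in I_k}r_j(x),\qquad b_k=\int_0^1B_k.
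\]
Then $\int_0^1r_j\ll\eta_j$ and $b_k\ll\theta_k$.

\begin{Proposition}\label{variance}
For every finite interval $\mathcal K$ of sufficiently large integers,
\[
\int_0^1\Big|\sum_{k\in\mathcal K}(B_k(x)-b_k)\Big|^2dx\ll\sum_{k\in\mathcal K}(\theta_k+2^{-k}).
\]
\end{Proposition}

\begin{proof}
We start with a single $k$. Let $i\le j$ belong to $I_k$, so that $j<2i$. Two arcs occurring in $r_i$ and $r_j$ meet only if their centres are within $\psi_i+\psi_j$ of each other, and they overlap in measure at most $2\min\{\psi_i,\psi_j\}$. We apply Proposition \ref{pairs} with $P=2^i$, $P'=2^j$ and $T=1+2^i(\psi_i+\psi_j)\ll i$. This gives
\[
\int_0^1r_ir_j\ll1_{i=j}\,\eta_j+\frac{2^j}{i^2}\big(\psi_j+2^i\psi_i\psi_j\big)\ll1_{i=j}\,\eta_j+\frac{\eta_j}i+\eta_i\eta_j.
\]
Summing over $i$ and $j$, we obtain
\begin{equation}\label{single}
\|B_k\|_2^2\ll\theta_k+\theta_k^2\ll\theta_k.
\end{equation}

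Now put $H_k=2^{2^k/3}$, so that $H_{k+4}=H_k^{16}$. We split the Fourier series of $B_k-b_k$ as $B_k^{(1)}+B_k^{(2)}+B_k^{(3)}$, according to the ranges
\[
1\le|h|\le H_k,\qquad H_k<|h|\le H_{k+4},\qquad|h|>H_{k+4}.
\]

For the first range, we write
\[
\hat r_j(-h)=\int_0^{\psi_j}2\cos(2\pi hu)\sum_{\substack{2^j<p\le2^{j+1}\\ \psi(p)>u}}\rho_h(p)\,du.
\]
By monotonicity, the inner sum runs over the primes in an interval $(2^j,X']$. So \eqref{primeweyl} with $X=2^j$ and Minkowski's inequality give $\|B_k^{(1)}\|_2\ll\theta_k/\sqrt k$. Let $\theta=\sum_{k\in\mathcal K}\theta_k$. Treating $k\le\theta$ and $k>\theta$ separately and using $\theta_k\ll1$, we find that
\[
\Big\|\sum_{k\in\mathcal K}B_k^{(1)}\Big\|_2\ll\sum_{k\in\mathcal K}\frac{\theta_k}{\sqrt k}\ll\sqrt\theta.
\]

In the second range, $B_k^{(2)}$ and $B_l^{(2)}$ are orthogonal whenever $|k-l|\ge4$. Hence \eqref{single} gives $\|\sum_{k\in\mathcal K}B_k^{(2)}\|_2^2\ll\theta$.

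Finally, $B_k$ is a sum of $O(H_k^6)$ indicator functions of arcs. So $\hat B_k(h)\ll H_k^6/|h|$, and $\|B_k^{(3)}\|_2\ll H_k^{-2}\ll2^{-k}$. Combining the three estimates proves the proposition.
\end{proof}

We use the following form of the strong law of large numbers \cite[Lemma 1.5]{HarM}. Let $B_k\ge0$ be measurable functions on $[0,1]$, and let $0\le b_k\le\phi_k$ with $\Xi(K)=\sum_{k\le K}\phi_k\to\infty$. Suppose that
\[
\int_0^1\Big|\sum_{k\in\mathcal K}(B_k-b_k)\Big|^2\ll\sum_{k\in\mathcal K}\phi_k
\]
for all finite intervals $\mathcal K$. Then for almost all $x$,
\begin{equation}\label{strong}
\sum_{k\le K}B_k(x)=\sum_{k\le K}b_k+O_x\Big(\Xi(K)^{1/2}\big(\log(\Xi(K)+2)\big)^{3/2+\varepsilon}+\max_{k\le K}b_k\Big).
\end{equation}
If $\sum\theta_k=\infty$, then by Proposition \ref{variance} this applies with $\phi_k=C(\theta_k+2^{-k})$ for a suitable constant $C$. The finitely many small $k$ contribute $O(1)$.

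\subsection{Proof of Theorem \ref{khin}}
The convergence case is the Borel--Cantelli lemma. In the divergence case, put
\[
u_j=\min\{1,\ 2^j\psi(2^{j+1})/j\},\qquad U_k=\sum_{j\in I_k}u_j.
\]
By monotonicity and Chebyshev's bound, $\sum_ju_j=\infty$. For $j\in I_k$, define a function $\psi'$ on $(2^j,2^{j+1}]$ to be the constant
\[
\psi'_j=\frac{j2^{-j}u_j}{\max\{1,U_k\}}.
\]
Then $\psi'\le\psi$. For $\psi'$ we have $\theta_k=\min\{U_k,1\}$, so that $\theta_k\le1$ and $\sum_k\theta_k=\infty$. By \eqref{rho}, $b_k\asymp\theta_k$ for large $k$. Hence \eqref{strong} shows that $\sum_kB_k(x)=\infty$ for almost all $x$. This proves the theorem.

\subsection{Proof of Theorem \ref{count}}
Take $\psi_j=\psi(2^j)$. Then $\eta_j\ll1/j$, and so $\theta_k\ll1$. By monotonicity and \eqref{rho}, for large $j$ we have
\[
\sum_{2^j<p\le2^{j+1}}\rho(p)\psi(p)\ll\eta_j\ll\sum_{2^{j-1}<p\le2^j}\rho(p)\psi(p).
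\]
Put $X_K=2^{2^{K+1}}$. It follows that $\Xi(K)\asymp\Psi(X_K)$ for large $K$, while $\sum_{k\le K}b_k=\Psi(X_K)+O(1)$. So \eqref{strong} is the assertion for $X=X_K$. The general case follows because $R_\psi(x,X)$ is non-decreasing in $X$ and $\Psi(X_{K+1})-\Psi(X_K)\ll1$.

\subsection{Proof of Corollary \ref{cor}}
For (i), note that $a_p=2\nu$, where $\nu$ is the root of $T^2+1$ modulo $p$ in $(0,p/2)$. For $x\in(0,1)$ and large $p$, any root $\nu\in(0,p)$ with $\|x/2-\nu/p\|<c/(2p)$ lies in $(0,p/2)$. The claim follows from Theorem \ref{count}, applied at the point $x/2$ with $\psi(t)=c/(2t)$.

For (ii), the upper bound follows from the convergence of $\sum_pp^{-\alpha s}$ for $s>1/\alpha$. For the lower bound we use the mass transference principle of Beresnevich and Velani \cite{BV}. It states that if $0<s\le1$, $r_i\to0$, and almost every point lies in infinitely many of the intervals with centres $x_i$ and radii $r_i^s$, then the points lying in infinitely many of the intervals with centres $x_i$ and radii $r_i$ form a set of dimension at least $s$. For $s=1/\alpha$, the hypothesis is Theorem \ref{khin} with $\psi(t)=1/t$.

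\end{document}
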